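\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{propE}{Proposition E}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\one}{\mathbf 1}

\title{Clique-codes which are exponentially larger than every linear code, and applications}
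\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of graphs on $n$ labelled vertices is a clique-code if no two of its
members have a clique as their symmetric difference. Alon proved that the
largest linear clique-code contains a $2^{-\lfloor n/2\rfloor}$ fraction of all
graphs. We show that linear codes are exponentially far from optimal: for some
$c>0$ and all large $n$ there are clique-codes of density $2^{-(1/3-c)n}$. The
exponent $1/3$ comes from rounding the random parity checks with which Zelada
recently disproved a conjecture of Bergelson and McCutcheon. The passage below
$1/3$ uses the hexacode.

The gap widens quickly with the degree. To detect the errors $v^{\otimes d}$,
$v\in\F_2^n$, a linear code needs $n/d$ bits of redundancy, while
$n/(2^d-1)+O(\log n)$ bits suffice for a non-linear one. We also show that, over
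every finite field, symmetric and Hermitian rank-distance codes of minimum
distance two can exceed the additive bound of K.-U.~Schmidt by an exponential
factor, and that no product of codes of a fixed size attains the optimal
exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the Chevalley--Warning theorem, in the following form (see
\cite[Chapter 6]{LN}).

\begin{thm}[Chevalley--Warning]\label{thm:CW}
Let $p$ be a prime and let $f_1,\dots,f_c\in\F_p[X_1,\dots,X_N]$ have zero
constant terms. If $\sum_i\deg f_i<N$, then $f_1,\dots,f_c$ have a common zero in
$\F_p^N\setminus\{0\}$.
\end{thm}

This theorem limits the size of any linear code which has to detect all errors
in the image of a polynomial map. A basic example comes from graph theory.
Identify the graphs on $[n]=\{1,\dots,n\}$ with the vectors of
$\F_2^{\binom{[n]}2}$, so that addition is symmetric difference. For
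$\gamma\subseteq[n]$ with $|\gamma|\ge2$, let $K_\gamma$ be the clique on
$\gamma$. A \emph{clique-code} is a family of graphs on $[n]$ no two of which
differ by some $K_\gamma$. Its \emph{density} is its size divided by
$2^{\binom n2}$, and $\delta_\K(n)$ denotes the largest density of a
clique-code. The entries of $K_\gamma$ are quadratic functions of the indicator
vector of $\gamma$. Theorem~\ref{thm:CW} therefore gives the upper bound in the
next result.

\begin{cor}[Alon \cite{Alon}]\label{cor:Alon}
The largest density of a linear clique-code on $[n]$ is
$2^{-\lfloor n/2\rfloor}$.
\end{cor}

The problem of estimating $\delta_\K(n)$ was posed in \cite{Alon}, following a
conjecture of Gowers \cite{Gowers}. The best lower bound that we know of in the
literature is the linear one of Corollary~\ref{cor:Alon}. Alon, Gujgiczer,
K\"orner, Milojevi\'c and Simonyi \cite{AGKMS} asked, more generally, when a
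largest code of graphs can be taken to be linear. The same issue has a separate
history for rank-distance codes, which we recall in
Subsection~\ref{sub:rank}. In both settings the asymptotic form of the problem
is the following.

\begin{question}\label{q:main}
Does the Chevalley--Warning bound for linear codes give the correct exponential
order for arbitrary codes?
\end{question}

Our main result, Theorem A, answers this question in the negative for cliques.
Theorem D does so over every finite field and in every degree $d\ge2$.

The starting point is an idea of Zelada \cite{Zelada}. He observed that the
disjunction of $d$ random parities of a finite set $\gamma$ is a \emph{linear}
function of $\gamma^d$. This gives a random character which equals $-1$ on
$\gamma^d$ with probability close to $1-2^{-d}$, and he used it to construct
polynomial maps which are not good for nice recurrence. We use such characters
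as parity checks. A linear code requires every check to be satisfied. Our codes
require only that the checks be satisfied slightly more often than chance, and
this turns out to be much cheaper.

In the five subsections below we fix notation, state the results, and describe
the sources and the limits of the method.

\subsection{Background on codes for polynomial errors}\label{sub:background}

Let $G$ be a finite abelian group and let $S\subseteq G\setminus\{0\}$. We call
$A\subseteq G$ an \emph{$S$-code} if $(A-A)\cap S=\emptyset$, and an
\emph{additive} one if $A$ is also a subgroup. We write $\delta(S)$ for the
largest density $|A|/|G|$ of an $S$-code.

Besides cliques, we consider two families of errors. Let $q$ be a prime power
and $d\ge2$. Let $\Herm_n$ be the additive group of $n\times n$ Hermitian
matrices over $\F_{q^2}$, and let $u^*$ denote the conjugate transpose of $u$.
Put
\begin{align*}
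S_{q,d}(n)&=\{\lambda v^{\otimes d}\mid \lambda\in\F_q^\times,\ v\in\F_q^n\setminus\{0\}\}
\subseteq(\F_q^n)^{\otimes d},&\delta_{q,d}(n)&=\delta(S_{q,d}(n)),\\
S^H_q(n)&=\{\lambda uu^*\mid \lambda\in\F_q^\times,\ u\in\F_{q^2}^n\setminus\{0\}\}
\subseteq\Herm_n,&\delta^H_q(n)&=\delta(S^H_q(n)).
\end{align*}
By Lemma~\ref{lem:rates} below, the \emph{redundancy rates}
\[
\rho_{q,d}=\lim_{n\to\infty}\frac1n\log_q\frac1{\delta_{q,d}(n)},\qquad
\rho^H_q=\lim_{n\to\infty}\frac1n\log_q\frac1{\delta^H_q(n)}
\]
exist. A smaller rate means larger codes. If only additive codes are allowed,
the corresponding rates are exactly $1/d$ and $1$ (Lemma~\ref{lem:additive}).
For these two families, Question~\ref{q:main} thus asks whether
$\rho_{q,d}=1/d$ and $\rho^H_q=1$.

\subsection{Statement of the main result}

\begin{thmA}
We have
\[
\lim_{n\to\infty}\frac1n\log_2\frac1{\delta_\K(n)}
=\rho_{2,2}\le\frac{\rho^H_2}{2}<\frac13 .
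\]
In particular, there is a constant $c>0$ such that for all large $n$ there is a
clique-code on $[n]$ of density at least $2^{-(1/3-c)n}$.
\end{thmA}

Hence, for large $n$, the largest clique-code has more than $2^{n/6}$ times as
many members as the largest linear one.

\subsection{The effect of the degree}

For binary errors of higher degree, the rate drops from $1/d$ to a quantity
which is exponentially small in $d$.

\begin{thmB}
For all $d\ge2$ and $n\ge1$,
\[
\delta_{2,d}(n)\ge\frac{2^{-n/(2^d-1)}}{13\sqrt n}.
\]
In particular, $\rho_{2,d}\le1/(2^d-1)$.
\end{thmB}

An $S$-code $A$ is disjoint from $A+s$ for every $s\in S$, so its density is at
most $1/2$. Once the degree is logarithmic in $n$, this trivial bound is
asymptotically attained.

\begin{corC}
Let $\epsilon\in(0,1/2)$ and $d\ge2$. If
$n\ln2+\ln(1/\epsilon)\le2^{d-1}\epsilon^2$, then
$\delta_{2,d}(n)\ge\frac12-\epsilon$. Consequently $\delta_{2,d}(n)\to\frac12$
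whenever $d-\log_2n\to\infty$.
\end{corC}

For comparison, the best additive code has density $2^{-\lceil n/d\rceil}$,
which for $d=\lceil2\log_2n\rceil$ is $2^{-n^{1-o(1)}}$.

\begin{rem}
The symmetric-difference weakening of the density polynomial Hales--Jewett
conjecture discussed in \cite{Zelada} is the qualitative statement that
$\delta_{2,d}(n)\to0$ for each fixed $d$. We do not address that statement.
Corollary C does show that, for any fixed density below $1/2$, the dimension
required in it is at least a constant multiple of $2^d$ when $d$ is large.
\end{rem}

\subsection{An application to rank-distance codes}\label{sub:rank}

A set of symmetric or Hermitian matrices is a \emph{$2$-code} if the difference
of any two distinct members has rank at least two. The symmetric matrices of
rank one are the elements of $S_{q,2}(n)$, and the Hermitian ones are the
elements of $S^H_q(n)$. So $\delta_{q,2}(n)$ and $\delta^H_q(n)$ are the largest
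densities of $2$-codes.

K.-U.~Schmidt \cite{Sch10,Sch15,Sch18} proved that an additive $2$-code has
density at most $q^{-\lceil n/2\rceil}$ in the symmetric case and at most
$q^{-n}$ in the Hermitian case. He raised the problem of whether non-additive
codes can be larger. Examples with $n=2$ and $n=3$ appear in \cite{Sch18,CMP}.
Very recently Messia and Zullo \cite{MZ} gave the first family of symmetric
examples with $n$ unbounded, for odd $q$ and odd $n$.

We show that the additive bound never has the right exponent, and that no fixed
code does either.

\begin{thmD}
Let $q$ be a prime power and let $d\ge2$. For every $k\in\N$,
\[
\rho_{q,d}<\frac1k\log_q\frac1{\delta_{q,d}(k)}\qquad\text{and}\qquad
\rho^H_q<\frac1k\log_q\frac1{\delta^H_q(k)} .
\]
In particular, $\rho_{q,d}<1/d$ and $\rho^H_q<1$.
\end{thmD}

For $d=2$ there is also an elementary way to beat the additive bound. One
transfers a small Hermitian code to symmetric matrices and takes products. We
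have not seen this recorded, and it covers every field and every $n\geq4$.

\begin{propE}
For every prime power $q$ and every $n\in\N$,
\[
\delta_{q,2}(n)\ge(1+q^{-2})^{\lfloor n/4\rfloor}\,q^{-\lceil n/2\rceil}.
\]
Thus, whenever $n\ge4$, no additive symmetric $2$-code is a largest $2$-code.
\end{propE}

For $q=2$ this gives only $\rho_{2,2}\le\frac14\log_2\frac{16}5<0.42$. Theorem D
says that every such product construction can be improved by a further
exponential factor, however good the small code is.

\subsection{The ``sharpness'' of Theorem B and the sources of the method}
\label{sub:sharp}

The checks in Section~\ref{sec:checks} are those of \cite[Sections 3 and
4]{Zelada}, with uniformly random linear forms in place of a random partition.
In that form they are Razborov's probabilistic polynomials for the disjunction
\cite{Razborov}. They define a vector colouring of the Cayley graph, and
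Theorem B follows by the Gaussian rounding of Karger, Motwani and Sudan
\cite{KMS}. The use of a majority of parities to avoid prescribed differences
goes back at least to K\v{r}\'{\i}\v{z} \cite{Kriz}. The proof of Theorem D,
which thickens a good code by a small Hamming ball, is in the spirit of Xing's
non-linear improvement of algebraic geometry codes \cite{Xing}.

These tools cannot give more than the exponent $1/(2^d-1)$. For general graphs,
the exponent of \cite{KMS} is optimal \cite{FLS}. For independent checks of the
above kind, reverse hypercontractivity shows that our deletion argument stops
at the same place (Remark~\ref{rem:barrier}).

The strict inequality in Theorem A therefore needs a further ingredient. We use
many \emph{linearly dependent} checks and add them up with carefully chosen
signs. The moments of such a sum are sums over self-dual codes, a phenomenon
familiar from the invariant theory of Clifford groups \cite{NRS}. The first
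five moments are Gaussian in the limit. The sixth involves the hexacode, and
signs taken from a Baer subplane of the projective plane of order four make it
\emph{smaller} than the Gaussian value. The resulting lighter tail produces the
gain.

We prove no upper bounds for non-linear codes, and we have nothing to say about
minimum rank distance greater than two. The constant $c$ in Theorem A is small
and we have not tried to optimize it. We do not know the value of $\rho_{2,2}$,
or even the answer to the following question.

\begin{question}
Is $\rho_{2,2}>0$? Equivalently, does $\delta_\K(n)$ decay exponentially?
\end{question}

Section~\ref{sec:checks} contains some elementary reductions and the definition
of the random checks. Section~\ref{sec:prob} collects the probabilistic tools.
Theorem B and Corollary C are proved in Section~\ref{sec:B}, Theorem A in
Section~\ref{sec:A}, and Theorem D in Section~\ref{sec:D}.
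Appendix~\ref{app} treats additive codes and Proposition E.

\section{Defining the random checks}\label{sec:checks}

\subsection{Moving codes between groups}

\begin{lem}\label{lem:move}
Let $G$ and $G'$ be finite abelian groups, and let
$S,S_1,S_2\subseteq G\setminus\{0\}$ and $S'\subseteq G'\setminus\{0\}$.
\begin{enumerate}[(a)]
\item If a homomorphism $\pi:G\to G'$ satisfies $\pi(S)\subseteq S'$, then
$\delta(S)\ge\delta(S')$.
\item $\delta(S_1\cup S_2)\ge\delta(S_1)\delta(S_2)$.
\item $\delta(S)$ is unchanged if $G$ is replaced by a subgroup containing $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $A'$ is an $S'$-code, then $\pi^{-1}(A'+z)$ is an $S$-code for each
$z\in G'$. Its average density over $z$ is the density of $A'$.

(b) If $A_i$ is an $S_i$-code, then $A_1\cap(A_2+z)$ is an $(S_1\cup S_2)$-code.
Its average density over $z\in G$ is the product of the two densities.

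(c) Apply (a) to the inclusion of the subgroup. In the other direction, place a
translate of a code in each coset.
\end{proof}

By (c), it does not matter whether $S_{q,2}(n)$ is viewed inside all matrices or
inside the symmetric ones.

\begin{lem}\label{lem:rates}
Let $\delta(n)$ be either $\delta_{q,d}(n)$ or $\delta^H_q(n)$. Then $\delta(n)$
is non-increasing and $\delta(n+m)\ge\delta(n)\delta(m)$. Hence the limits
$\rho_{q,d}$ and $\rho^H_q$ exist. Moreover
\begin{equation}\label{eq:symherm}
\delta_{q,2}(2k)\ge\delta^H_q(k)\quad\text{for all }k,\qquad\text{and so}\qquad
\rho_{q,2}\le\tfrac12\rho^H_q .
\end{equation}
\end{lem}

\begin{proof}
Padding with zeros and Lemma~\ref{lem:move}(a) give the monotonicity. A non-zero
vector of length $n+m$ is non-zero on its first $n$ or on its last $m$
coordinates. This splits the errors into two classes. Restriction to the
corresponding diagonal block maps the first class to errors in dimension $n$ and
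the second to errors in dimension $m$. Parts (a) and (b) of
Lemma~\ref{lem:move} give $\delta(n+m)\ge\delta(n)\delta(m)$, and the limits
exist by Fekete's lemma.

Let $C$ be a $k\times2k$ matrix over $\F_{q^2}$ whose columns form a basis of
$\F_{q^2}^k$ over $\F_q$. The map $x\mapsto CxC^*$ sends symmetric matrices over
$\F_q$ to Hermitian matrices. It sends $\lambda vv^T$ to $\lambda(Cv)(Cv)^*$,
and $Cv\ne0$ when $v\neq 0$. So \eqref{eq:symherm} follows from
Lemma~\ref{lem:move}(a).
\end{proof}

\subsection{The checks}

\begin{lem}\label{lem:OR}
Let $d\ge2$ and $n\ge1$. There is a random linear functional
$\chi:(\F_2^n)^{\otimes d}\to\F_2$ such that
\[
\PP\big(\chi(v^{\otimes d})=0\big)=2^{-d}\qquad\text{for every }v\in\F_2^n\setminus\{0\}.
\]
\end{lem}

\begin{proof}
Let $a_1,\dots,a_d$ be independent uniform elements of $\F_2^n$, and consider
\[
\Omega(v)=1+\prod_{i=1}^d\big(1+\langle a_i,v\rangle\big)
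=\sum_{\emptyset\ne I\subseteq[d]}\ \prod_{i\in I}\langle a_i,v\rangle .
\]
Since $z^2=z$ in $\F_2$, repeating a factor turns each summand into a product
$\langle b_1,v\rangle\cdots\langle b_d,v\rangle$ of exactly $d$ linear forms.
This product equals $\langle b_1\otimes\dots\otimes b_d,v^{\otimes d}\rangle$.
Hence $\Omega(v)=\chi(v^{\otimes d})$ for a linear functional $\chi$ which
depends only on $a_1,\dots,a_d$. Finally, $\Omega(v)=0$ exactly when all the
$\langle a_i,v\rangle$ vanish, and for $v\ne0$ these are independent uniform
bits.
\end{proof}

\section{Preliminary probabilistic constructions}\label{sec:prob}

In this section $G$ is a finite abelian group and $S\subseteq G\setminus\{0\}$ is
non-empty. All our random codes come from the following deletion argument.

\begin{lem}\label{lem:delete}
Let $A_0$ be a random subset of $G$. Suppose that $\PP(x\in A_0)\ge\beta$ and
$\PP(x\in A_0,\ x+s\in A_0)\le\beta'$ for all $x\in G$ and $s\in S$. Then
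$\delta(S)\ge\beta-|S|\beta'$.
\end{lem}

\begin{proof}
The set $A=\{x\in A_0\mid x+s\notin A_0\text{ for all }s\in S\}$ is an $S$-code.
By the union bound, it contains each $x$ with probability at least
$\beta-|S|\beta'$.
\end{proof}

\begin{lem}\label{lem:product}
Let $K$ be a finite abelian group, and let $\pi_1,\dots,\pi_M$ be independent
copies of a random homomorphism $\pi:G\to K$. Put $\Pi=(\pi_1,\dots,\pi_M)$, and
let $y$ be uniform in $K^M$ and independent of $\Pi$. For every
$B\subseteq K^M$,
\[
\delta(S)\ge\PP(y\in B)-|S|\max_{s\in S}\PP\big(y\in B,\ y+\Pi(s)\in B\big).
\]
\end{lem}

\begin{proof}
Take $A_0=\{x\mid\Pi(x)+y\in B\}$ in Lemma~\ref{lem:delete}. For each fixed $x$,
the vector $\Pi(x)+y$ is uniform and independent of $\Pi$.
\end{proof}

Let $\Psi(t)$ be the probability that a standard Gaussian variable exceeds $t$.

\begin{lem}\label{lem:gauss}
Suppose that $\theta\in(0,1]$ and that a random homomorphism $\chi:G\to\F_2$
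satisfies $\PP(\chi(s)=0)=\theta$ for all $s\in S$. Then, for all $t\ge0$,
\[
\delta(S)\ge\Psi(t)-|S|\,\Psi(t/\sqrt\theta).
\]
\end{lem}

\begin{proof}
Let $\sigma$ be the law of $\chi$. Take independent standard Gaussians $g_\xi$,
indexed by the homomorphisms $\xi:G\to\F_2$, and put
\[
Z_x=\sum_\xi\sqrt{\sigma(\xi)}\,(-1)^{\xi(x)}g_\xi,\qquad x\in G .
\]
Each $Z_x$ is a standard Gaussian. For $s\in S$, the terms with $\xi(s)=1$
cancel in $Z_x+Z_{x+s}$, which is therefore a centred Gaussian of variance
$4\theta$. Hence
\[
\PP(Z_x>t,\ Z_{x+s}>t)\le\PP(Z_x+Z_{x+s}>2t)=\Psi(t/\sqrt\theta).
\]
Apply Lemma~\ref{lem:delete} to $A_0=\{x\mid Z_x>t\}$.
\end{proof}

We will also use two standard estimates. For $0\le t\le u$,
\begin{equation}\label{eq:tails}
\Psi(u)\le\Psi(t)\,e^{-(u^2-t^2)/2}\qquad\text{and}\qquad
\Psi(t)\ge\frac{e^{-t^2/2}}{\sqrt{2\pi}\,(t+1)} .
\end{equation}
The first holds because
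$e^{u^2/2}\Psi(u)=(2\pi)^{-1/2}\int_0^\infty e^{-uz-z^2/2}\,dz$ is decreasing in
$u$. For the second, the left side minus the right side has derivative
$-te^{-t^2/2}/(\sqrt{2\pi}(t+1)^2)\le0$ and tends to $0$ as $t\to\infty$.

\section{The proofs of Theorem B and Corollary C}\label{sec:B}

Since $|S_{2,d}(n)|<2^n$, Lemmas~\ref{lem:OR} and~\ref{lem:gauss} give
\begin{equation}\label{eq:key}
\delta_{2,d}(n)\ge\Psi(t)-2^n\,\Psi(2^{d/2}t)\qquad\text{for all }t\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem B]
Choose $t>0$ with $(2^d-1)t^2/2=(n+1)\ln2$. By the first estimate in
\eqref{eq:tails}, the subtracted term in \eqref{eq:key} is at most $\Psi(t)/2$.
Since $2^d-1\ge3$, we have $t^2\le\frac{2\ln2}3(n+1)\le n$ and
$e^{-t^2/2}\ge2^{-1/3}\,2^{-n/(2^d-1)}$. The second estimate in
\eqref{eq:tails} now yields
\[
\delta_{2,d}(n)\ge\frac{\Psi(t)}2
\ge\frac{2^{-n/(2^d-1)}}{2^{1/3}\cdot4\sqrt{2\pi}\,\sqrt n}
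\ge\frac{2^{-n/(2^d-1)}}{13\sqrt n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary C]
Take $t=\epsilon$ in \eqref{eq:key}. We have
$\Psi(\epsilon)\ge\frac12-\epsilon/\sqrt{2\pi}\ge\frac12-\frac\epsilon2$. By
\eqref{eq:tails} and the hypothesis,
$2^n\Psi(2^{d/2}\epsilon)\le2^{n-1}e^{-2^{d-1}\epsilon^2}\le\frac\epsilon2$.
\end{proof}

\begin{rem}\label{rem:barrier}
Suppose that Lemma~\ref{lem:product} is applied with $K=\F_2$ and with the check
of Lemma~\ref{lem:OR}. Then $y+\Pi(s)+(1,\dots,1)$ is obtained from $y$ by
flipping each coordinate independently with probability $2^{-d}$. If $B$ has
density $\beta$, the reverse hypercontractive inequality of \cite{MORSS} gives
$\PP(y\in B,\ y+\Pi(s)\in B)\ge\beta^{2^d}$. So the bound in
Lemma~\ref{lem:product} is positive only if $\beta<|S|^{-1/(2^d-1)}$, whatever
$M$ and $B$ are. This remark is not used in any proof.
\end{rem}

\section{Proof of Theorem A}\label{sec:A}

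We first construct a function on binary Hermitian matrices with a small sixth
moment. We then use it to prove $\rho^H_2<2/3$, and finally we pass from
matrices to graphs. In this section $q=2$, so Hermitian matrices have entries in
$\F_4=\{0,1,\omega,\omega^2\}$.

\subsection{A signed sum of checks and its moments}

Let $\mathcal P$ be the projective plane over $\F_4$, which has $21$ points and
$21$ lines. Let $\mathcal B\subseteq\mathcal P$ be the set of the $7$ points
spanned by vectors of $\F_2^3$. It is a copy of the Fano plane, called a Baer
subplane. Define $\varsigma:\F_4^3\to\{-1,0,1\}$ by
\[
\varsigma(z)=\begin{cases}
0&\text{if }z=0,\\
-1&\text{if $z$ spans a point of }\mathcal B,\\
1&\text{otherwise.}
\end{cases}
\]
Note that $\varsigma(az)=\varsigma(z)$ for $a\in\F_4^\times$.

Fix $k\in\N$. For $\ell\in\F_4^{3+k}$, write $\varsigma(\ell)$ for the value of
$\varsigma$ on the first three coordinates of $\ell$. For $y\in\Herm_{3+k}$ we
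have $\ell^*y\ell\in\F_2$, so we may define
\begin{equation}\label{eq:phi}
\phi_k(y)=\frac1{\sqrt{189}\;2^k}\sum_{\ell\in\F_4^{3+k}}\varsigma(\ell)\,(-1)^{\ell^*y\ell}.
\end{equation}
The check $y\mapsto\ell^*y\ell$ takes the value $1$ at $uu^*$ exactly when
$\ell^*u\ne0$. It is therefore a disjunction of two parities of $u$, as in
Lemma~\ref{lem:OR}.

Let $y\in\Herm_{3+k}$ and $u\in\F_4^{3+k}$ be independent and uniform, and put
$y'=y+uu^*$. Then $y'$ is uniform as well.

\begin{lem}\label{lem:moments}
For every $j\in\N$, the two moments $\E\,\phi_k(y)^j$ and
$\E\big(\phi_k(y)+\phi_k(y')\big)^j$ converge to the same limit $m_j$ as
$k\to\infty$. Moreover
\[
m_1=m_3=m_5=0,\qquad m_2=1,\qquad m_4=3,\qquad m_6<15 .
\]
\end{lem}

A linear code $T\subseteq\F_4^j$ is \emph{self-dual} if $T=T^\perp$ for the
Hermitian form $\sum_ia_i\overline{b_i}$. For such a code put
\[
w(T)=\sum_{a,b,c\in T}\ \prod_{i=1}^j\varsigma(a_i,b_i,c_i).
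\]
The inequality $m_6<15$ rests on the following computation.

\begin{lem}\label{lem:hexa}
If $T\subseteq\F_4^6$ is a self-dual code of minimum weight at least four, then
$w(T)<0$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_6\in\F_4^3$ be the columns of a generator matrix of $T$. A
non-zero word has at most two zero entries, so the $g_i$ span six points of
$\mathcal P$, no three of them collinear. We have
\[
w(T)=\sum_{N\in\F_4^{3\times3}}\ \prod_{i=1}^6\varsigma(Ng_i),
\]
and we split this sum according to the rank of $N$. Each term has absolute value
at most one, and it vanishes if $\ker N$ contains some $g_i$. In particular
$N=0$ contributes nothing.

$\bullet$ \emph{Rank one.} The kernel is a line of $\mathcal P$. The six points
span $15$ distinct lines, so at most $6$ lines avoid all of them. Each line is
the kernel of $63$ matrices. The contribution is at most $6\cdot63=378$.

$\bullet$ \emph{Rank two.} The kernel is a point, and only the $15$ points other
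than the given six matter. Each point is the kernel of $63\cdot60$ matrices. The
contribution is at most $15\cdot63\cdot60=56700$.

$\bullet$ \emph{Rank three.} There are $63\cdot60\cdot48=181440$ invertible
matrices. Let $N$ be a uniformly random one. For $r\le4$, the group
$\mathrm{GL}_3(\F_4)$ is transitive on ordered $r$-tuples of distinct points with
no three collinear. So the probability $P_r$ that $r$ prescribed vectors $Ng_i$
all span points of $\mathcal B$ is the proportion of such tuples which lie in
$\mathcal B$:
\[
P_1=\frac7{21}=\frac13,\quad
P_2=\frac{7\cdot6}{21\cdot20}=\frac1{10},\quad
P_3=\frac{7\cdot6\cdot4}{21\cdot20\cdot16}=\frac1{40},\quad
P_4=\frac{7\cdot6\cdot4\cdot1}{21\cdot20\cdot16\cdot9}=\frac1{360}.
\]
Any five points of the Fano plane include three collinear ones, so $P_5=P_6=0$.
Put $P_0=1$. Writing $\varsigma=1-2\cdot\one_{\mathcal B}$ and expanding the
product, we get
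\[
\E\prod_{i=1}^6\varsigma(Ng_i)=\sum_{r=0}^6(-2)^r\binom6rP_r
=1-4+6-4+\frac23=-\frac13 .
\]
The contribution is $-60480$.

Altogether, $w(T)\le378+56700-60480=-3402$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Given $\ell_1,\dots,\ell_j\in\F_4^{3+k}$, let $L$ be the $(3+k)\times j$ matrix
with these columns, and put $\varsigma(L)=\prod_i\varsigma(\ell_i)$. Then
$\sum_i\ell_i^*y\ell_i=\operatorname{tr}(yLL^*)$. The pairing
$(y,z)\mapsto\operatorname{tr}(yz)$ on $\Herm_{3+k}$ is non-degenerate over
$\F_2$. Hence $\E\prod_i(-1)^{\ell_i^*y\ell_i}$ is $1$ if $LL^*=0$, and is $0$
otherwise. It follows that
\begin{equation}\label{eq:mom1}
\E\,\phi_k(y)^j=189^{-j/2}\,2^{-jk}\sum_{LL^*=0}\varsigma(L).
\end{equation}
In $\phi_k(y)+\phi_k(y')$, the terms of \eqref{eq:phi} with $\ell^*u\ne0$ cancel
and the others are doubled. The probability that $\ell_i^*u=0$ for all $i$ is
$4^{-\rank L}$. Therefore
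\begin{equation}\label{eq:mom2}
\E\big(\phi_k(y)+\phi_k(y')\big)^j
=189^{-j/2}\,2^{-jk}\sum_{LL^*=0}2^j\,4^{-\rank L}\,\varsigma(L).
\end{equation}

The condition $LL^*=0$ says that the rows of $L$ span a self-orthogonal code.
Group the matrices $L$ according to the span $T\subseteq\F_4^j$ of their last
$k$ rows, so that $\dim T\le j/2$. At most $4^{3j}\,4^{k\dim T}$ matrices belong
to a given $T$. Hence the codes with $\dim T<j/2$ contribute $o(1)$ to both
\eqref{eq:mom1} and \eqref{eq:mom2} as $k\to\infty$.

If $\dim T=j/2$, then $T$ is self-dual, and $LL^*=0$ holds exactly when the
first three rows of $L$ also lie in $T$. In this case $2^j4^{-\rank L}=1$. The
number of $k$-tuples which span $T$ is $(1+o(1))2^{jk}$. So both moments
converge to
\begin{equation}\label{eq:mj}
m_j=189^{-j/2}\sum_{T\subseteq\F_4^j\text{ self-dual}}w(T).
\end{equation}
In particular, $m_j=0$ for odd $j$.

It remains to list the self-dual codes of lengths $2$, $4$ and $6$ (compare
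\cite{MOSW}). All their words have even weight, since $a\overline a=1$ for
$a\in\F_4^\times$. There are three codes of length two, spanned by $(1,a)$ with
$a\in\F_4^\times$. Each has $w(T)=\sum_z\varsigma(z)^2=63$, so $m_2=1$.

If a self-dual code contains a word of weight two, then orthogonality to that
word shows that the code is a direct sum of a self-dual code of length two and a
shorter self-dual code. Call a code \emph{split} if it is a direct sum of codes
of length two. A split code of length $j$ is given by a perfect matching of the
coordinates and a choice of one of three codes on each pair. Since $w$ is
multiplicative over direct sums, the split codes contribute to \eqref{eq:mj}
exactly the number of perfect matchings. This number is $3$ for $j=4$ and $15$
for $j=6$.

A two-dimensional code of length four has a non-zero word with first entry zero.
If the code is self-dual, that word has weight two, so the code is split. Thus
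$m_4=3$. A self-dual code of length six which is not split must then have
minimum weight at least four. Such a code exists, namely the hexacode, generated
by
\[
\begin{pmatrix}
1&0&0&1&\omega&\omega\\
0&1&0&\omega&1&\omega\\
0&0&1&\omega&\omega&1
\end{pmatrix}.
\]
By Lemma~\ref{lem:hexa}, every such code makes a negative contribution to
\eqref{eq:mj}. Hence $m_6<15$.
\end{proof}

\subsection{Proof that $\rho^H_2<2/3$}

Write $m_6=15-720\eta$, where $\eta>0$. Let $t\in(0,1)$ be a small number, to be
fixed below. The constants implied by $O(\cdot)$ in this subsection are
absolute. By Lemma~\ref{lem:moments}, we can choose $k=k(t)$ so that the first
six moments of $\phi_k(y)$ and of $\phi_k(y)+\phi_k(y')$ are within $t^7$ of
their limits. Truncate $\phi_k$ by putting
\[
f=\phi_k\cdot\one_{\{|\phi_k|\le t^{-1/2}\}},
\]
and let
\[
\Lambda_1(\tau)=\ln\E\,e^{\tau f(y)},\qquad
\Lambda_2(\tau)=\ln\E\,e^{\tau(f(y)+f(y'))}.
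\]

$\bullet$ \emph{Expansion of $\Lambda_1$ and $\Lambda_2$.} We claim that, for
small $t$,
\begin{equation}\label{eq:Lambda}
\Lambda_i(\tau)=\frac{\tau^2}2-\eta\tau^6+O(t^7)\qquad
\text{for }0\le\tau\le4t\text{ and }i=1,2 .
\end{equation}
Put $U=|\phi_k(y)|+|\phi_k(y')|$. The twentieth moments of $\phi_k(y)$ converge
as $k\to\infty$, so they are bounded, and hence $\E\,U^{20}=O(1)$. Let $(X,X_0)$
be either $(f(y),\phi_k(y))$ or $(f(y)+f(y'),\,\phi_k(y)+\phi_k(y'))$. Then
$|X|,|X_0|\le U$, and $X=X_0$ unless $U>t^{-1/2}$. For $1\le j\le6$ this gives
\[
|\E X^j-\E X_0^j|\le2\,\E\big[U^j\one_{\{U>t^{-1/2}\}}\big]
\le2t^7\,\E\,U^{j+14}=O(t^7).
\]
Also $|\tau X|\le8\sqrt t\le8$. Taylor's formula therefore yields
\[
\E\,e^{\tau X}
=1+\frac{\tau^2}2+\frac{3\tau^4}{24}+\frac{(15-720\eta)\tau^6}{720}+O(t^7)
=e^{\tau^2/2}-\eta\tau^6+O(t^7).
\]
Taking logarithms proves \eqref{eq:Lambda}.

$\bullet$ \emph{The two large deviation rates.} Put
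\[
I_1=\sup_{\tau\in\mathbb R}\big(\tau t-\Lambda_1(\tau)\big),\qquad
I_2=4t^2-\Lambda_2(2t).
\]
By \eqref{eq:Lambda}, $I_2=2t^2+64\eta t^6+O(t^7)$.

The function $g(\tau)=\tau t-\Lambda_1(\tau)$ is concave. For small $t$ it
satisfies $g(0)=0$, $g(t)>0$ and $g(4t)<0$. So $I_1>0$, and the supremum is
attained at some $\tau_0\in(0,4t)$. In particular $t=\Lambda_1'(\tau_0)$, which
implies $\E f(y)<t<\max f$. On $[0,4t]$ we have
\[
g(\tau)=\frac{t^2}2-\frac{(\tau-t)^2}2+\eta t^6+O(t^5|\tau-t|)+O(t^7)
\le\frac{t^2}2+\eta t^6+O(t^7).
\]
It follows that $I_2-4I_1\ge60\eta t^6-O(t^7)$. We now fix $t$ so small that
$I_2>4I_1$. This also fixes $k$ and $f$. Choose a number $I$ with
$I_1<I<I_2/4$.

$\bullet$ \emph{The code.} We apply Lemma~\ref{lem:product} with $G=\Herm_n$,
$S=S^H_2(n)$ and $K=\Herm_{3+k}$. The random homomorphism is $\pi(x)=RxR^*$,
where $R$ is a uniformly random $(3+k)\times n$ matrix over $\F_4$. For
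$s=vv^*\in S$ we have $\pi(s)=(Rv)(Rv)^*$, and $Rv$ is uniform in $\F_4^{3+k}$.
So, if $\mathbf y=(y_1,\dots,y_M)$ is uniform in $K^M$, the pairs
$(y_i,\,y_i+\pi_i(s))$ are independent copies of $(y,y')$. Let
\[
B=\Big\{(y_1,\dots,y_M)\in K^M\ \Big|\ \sum_{i=1}^Mf(y_i)\ge tM\Big\}.
\]
Cram\'er's theorem \cite[Section 2.1]{DZ} states that, for a finitely valued
random variable $f(y)$ and for $\E f(y)<t<\max f$, one has
$\frac1M\ln\PP(\mathbf y\in B)\to-I_1$. Thus $\PP(\mathbf y\in B)\ge e^{-MI}$
for all large $M$. On the other hand, Markov's inequality gives
\[
\PP\big(\mathbf y\in B,\ \mathbf y+\Pi(s)\in B\big)
\le\PP\Big(\sum_{i=1}^M\big(f(y_i)+f(y_i+\pi_i(s))\big)\ge2tM\Big)
\le e^{M(\Lambda_2(2t)-4t^2)}=e^{-MI_2}.
\]
We have $|S|\le4^n$. Take $M=\lceil\ln(2\cdot4^n)/(I_2-I)\rceil$. For large $n$,
Lemma~\ref{lem:product} gives
\[
\delta^H_2(n)\ge e^{-MI}-4^ne^{-MI_2}\ge\tfrac12e^{-MI}.
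\]
Letting $n\to\infty$, we obtain
\[
\rho^H_2\le\frac{2I}{I_2-I}<\frac23 .
\]
By \eqref{eq:symherm}, $\rho_{2,2}\le\rho^H_2/2<1/3$.

\subsection{From matrices to graphs}

A graph has no diagonal, so clique-codes and symmetric $2$-codes are not quite
the same thing. The next lemma shows that they have the same rate.

\begin{lem}\label{lem:graphs}
Let $n\ge2$, $b\in\N$ and $m=\lceil n/b\rceil$. Then
\[
\delta_{2,2}(b)^m\,2^{-(m+b)/2}\le\delta_\K(n)\le\delta_{2,2}(n-1).
\]
\end{lem}

\begin{proof}
Send a symmetric $(n-1)\times(n-1)$ matrix $x$ to the graph with entry $x_{ij}$
on $\{i,j\}$ and entry $x_{ii}$ on $\{i,n\}$. This linear map sends $vv^T$ to
the clique on $\operatorname{supp}(v)\cup\{n\}$. Lemma~\ref{lem:move}(a) gives
the upper bound.

For the lower bound, partition $[n]$ into blocks $B_1,\dots,B_m$ of size at most
$b$. We cover the cliques $K_\gamma$ by $m+2$ classes.

$\bullet$ \emph{For $1\le j\le m$, the class $S_j$ of cliques with
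$|\gamma\cap B_j|$ even and non-zero.} Send a graph $x$ to the symmetric matrix
indexed by $B_j$ whose off-diagonal entries are those of $x$, and whose $i$th
diagonal entry is the degree of $i$ inside $B_j$, taken modulo two. Let
$K_\gamma\in S_j$ and let $v$ be the indicator vector of $\gamma\cap B_j$. Every
vertex of $\gamma\cap B_j$ has odd degree inside $B_j$, so $K_\gamma$ is sent to
$vv^T$. Hence $\delta(S_j)\ge\delta_{2,2}(|B_j|)\ge\delta_{2,2}(b)$.

$\bullet$ \emph{The class $S'$ of cliques with $|\gamma\cap B_j|$ odd for at
least two $j$.} Send a graph $x$ to the graph on $[m]$ in which $j$ and $j'$ are
adjacent when $x$ has an odd number of edges between $B_j$ and $B_{j'}$. Then
$K_\gamma\in S'$ is sent to the clique on those $j$ for which $|\gamma\cap B_j|$
is odd. By Corollary~\ref{cor:Alon}, $\delta(S')\ge2^{-m/2}$.

$\bullet$ \emph{The class $S''$ of cliques contained in a single block.} Embed
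each block in $[b]$, and send a graph to the sum of the images of its $m$
induced subgraphs on the blocks. A member of $S''$ is sent to a clique on at
least two vertices of $[b]$. By Corollary~\ref{cor:Alon},
$\delta(S'')\ge2^{-b/2}$.

All three maps are linear, so each bound is an instance of
Lemma~\ref{lem:move}(a). If $K_\gamma$ lies in no $S_j$, then every block which
meets $\gamma$ meets it in an odd number of points. Then $K_\gamma$ lies in $S'$
or in $S''$, according as there are several such blocks or only one. The lower
bound follows from Lemma~\ref{lem:move}(b).
\end{proof}

For each fixed $b$, Lemma~\ref{lem:graphs} gives
\[
\rho_{2,2}\le\liminf_{n\to\infty}\frac1n\log_2\frac1{\delta_\K(n)}
\le\limsup_{n\to\infty}\frac1n\log_2\frac1{\delta_\K(n)}
\le\frac1b\log_2\frac1{\delta_{2,2}(b)}+\frac1{2b}.
\]
The right side tends to $\rho_{2,2}$ as $b\to\infty$. This completes the proof
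of Theorem A. \qed

\section{The proof of Theorem D}\label{sec:D}

We treat the two families together. Let $G_n$, $S(n)$, $\delta(n)$ and $\rho$
denote the ambient group, the errors, the largest density and the rate. Put
$Q=q$ for tensors and $Q=q^2$ for Hermitian matrices, so that
$|S(n)|\le qQ^n$. Fix $k$, and let $Y\subseteq G_k$ be an $S(k)$-code of density
$\alpha=\delta(k)$. Note that $\alpha\le1/2$. Put
\[
a=\ln(1/\alpha),\qquad b=k\ln Q .
\]
We have to show that
\begin{equation}\label{eq:goal}
\rho\ln q<\frac ab\,\ln Q .
\end{equation}
The additive codes of Lemma~\ref{lem:additive} give
$\rho\ln q\le\frac12\ln Q$. So we may assume that $a<b$.

Let $h(\epsilon)=-\epsilon\ln\epsilon-(1-\epsilon)\ln(1-\epsilon)$. Since
$h(\epsilon)\to0$ and $h(\epsilon)/\epsilon\to\infty$ as $\epsilon\to0^+$, we can
fix $\epsilon\in(0,1/2)$ such that
\begin{equation}\label{eq:eps}
J:=(1-2\epsilon)b-h(\epsilon)>0\qquad\text{and}\qquad(b-a)h(\epsilon)>2\epsilon ab .
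\end{equation}

Let $R$ be a uniformly random $k\times n$ matrix over $\F_Q$. Define
$\pi:G_n\to G_k$ by $\pi=R^{\otimes d}$ for tensors, and by $\pi(x)=RxR^*$ for
Hermitian matrices. For every $s\in S(n)$ we have $\pi(s)\in S(k)\cup\{0\}$, and
$\PP(\pi(s)=0)=Q^{-k}=e^{-b}$.

We apply Lemma~\ref{lem:product} with $K=G_k$. Let $r=\lfloor\epsilon M\rfloor$,
and let $B\subseteq K^M$ consist of the vectors with at most $r$ coordinates
outside $Y$. We use the standard bounds
$e^{Mh(r/M)}/(M+1)\le\binom Mr\le e^{Mh(r/M)}$. Since $1-\alpha\ge\alpha$,
\begin{equation}\label{eq:Bsize}
\PP(y\in B)\ge\binom Mr\alpha^{M-r}(1-\alpha)^r\ge\binom Mr\alpha^M
=e^{-M(a-h(\epsilon)+o(1))}.
\end{equation}

Now fix $y\in B$ and $s\in S(n)$, and choose $M-r$ indices $i$ with $y_i\in Y$.
If $y+\Pi(s)\in B$, then $y_i+\pi_i(s)\in Y$ for at least $M-2r$ of these
indices. Because $Y$ is an $S(k)$-code, each such index has $\pi_i(s)=0$. A union
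bound over the $\binom{M-r}r$ sets of $M-2r$ chosen indices gives
\[
\PP\big(y+\Pi(s)\in B\big)\le\binom Mr e^{-b(M-2r)}\le e^{-MJ}.
\]
Take $M=\lceil\ln(2qQ^n)/J\rceil$, so that $|S(n)|e^{-MJ}\le1/2$. By
Lemma~\ref{lem:product}, $\delta(n)$ is at least half the probability in
\eqref{eq:Bsize}. Letting $n\to\infty$, we obtain
\[
\rho\ln q\le\frac{a-h(\epsilon)}{(1-2\epsilon)b-h(\epsilon)}\,\ln Q .
\]
The second condition in \eqref{eq:eps} says exactly that this fraction is less
than $a/b$. This proves \eqref{eq:goal}.

Finally, $\delta_{q,d}(d)\ge1/q$ and $\delta^H_q(1)\ge1/q$ by
Lemma~\ref{lem:additive}. Taking $k=d$ and $k=1$ respectively gives
$\rho_{q,d}<1/d$ and $\rho^H_q<1$. \qed

\appendix

\section{Additive codes and the proof of Proposition E}\label{app}

The first two arguments below are known, and we include them to keep the paper
self-contained.

\begin{lem}\label{lem:additive}
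The largest density of an additive $S_{q,d}(n)$-code lies between
$q^{-\lceil n/d\rceil}$ and $q^{-n/d}$. For $q=2$ it equals
$2^{-\lceil n/d\rceil}$. The largest density of an additive $S^H_q(n)$-code is
$q^{-n}$.
\end{lem}

\begin{proof}
Write $q=p^e$. An additive code of density $p^{-c}$ is the common kernel of $c$
functionals which are linear over $\F_p$. Evaluated at $v^{\otimes d}$, they are
polynomials of degree at most $d$ in $en$ variables over $\F_p$, with zero
constant terms and no non-zero common zero. Theorem~\ref{thm:CW} gives
$cd\ge en$. For $q=2$ this forces $c\ge\lceil n/d\rceil$. Evaluating at $uu^*$
instead, we get $2c\ge2en$.

For the constructions, split the coordinates of $v$ into $\lceil n/d\rceil$
blocks of size at most $d$, and embed each block linearly in $\F_{q^d}$. The
norm of a block is a homogeneous form of degree $d$ over $\F_q$, so it is a
linear functional of $v^{\otimes d}$. It vanishes only if the block is zero. The
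common kernel of these functionals is a code of density at least
$q^{-\lceil n/d\rceil}$. In the Hermitian case, the matrices with zero diagonal
form a code of density $q^{-n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Alon}]
Let $v$ be the indicator vector of $\gamma$. A linear code of codimension $c$
imposes $c$ quadratic equations on $v$. Add the equation $\sum_iv_i=0$, which
excludes $|\gamma|=1$. If the code contains no clique, Theorem~\ref{thm:CW} gives
$2c+1\ge n$, that is, $c\ge\lfloor n/2\rfloor$.

Conversely, split $[n]$ into $\lfloor n/2\rfloor$ pairs $\{i,i+1\}$ of
consecutive vertices, leaving out the vertex $1$ if $n$ is odd. For each pair
impose the check
\[
x_{\{i,i+1\}}+\sum_{j<i}\big(x_{\{j,i\}}+x_{\{j,i+1\}}\big)=0 .
\]
Given $K_\gamma$, consider the pair $\{i,i+1\}$ which contains the second
smallest element of $\gamma$. If the smallest element is also in this pair, the
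left side equals $1$. Otherwise exactly one element of $\gamma$ is less than
$i$, and the left side equals $v_iv_{i+1}+v_i+v_{i+1}=1$. So no clique satisfies
all the checks.
\end{proof}

\begin{proof}[Proof of Proposition E]
Choose one non-zero vector $u$ from each of the $q^2+1$ one-dimensional
subspaces of $\F_{q^2}^2$. If $u$ and $u'$ are two of these vectors, they are
linearly independent, so $uu^*-u'u'^*$ has rank two. The matrices $uu^*$
therefore form a Hermitian $2$-code of size $q^2+1$ in a group of order $q^4$
(codes of this size appear in \cite{Sch18}). By \eqref{eq:symherm},
\[
\delta_{q,2}(4)\ge\delta^H_q(2)\ge(1+q^{-2})\,q^{-2}.
\]
Write $n=4\lfloor n/4\rfloor+j$ with $0\le j\le3$. Use this bound on
$\lfloor n/4\rfloor$ blocks of size four, use Lemma~\ref{lem:additive} on the
remaining $j$ coordinates, and multiply by means of Lemma~\ref{lem:rates}. This
gives the stated inequality. For $n\ge4$ the resulting density exceeds Schmidt's
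bound $q^{-\lceil n/2\rceil}$ for additive symmetric $2$-codes
\cite{Sch10,Sch15}.
\end{proof}

\end{document}
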